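\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\setlist[enumerate]{label={\rm(\roman*)},ref={\rm(\roman*)}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\widehat{\mathbb{R}}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf Counting walks in a quadrant:\\ a short proof of Raschel's integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
We give a short, self-contained proof of Raschel's integral representation of the generating function of the 74 non-singular small-step walks in a quadrant. The geometry of the kernel is read off from a comparison of the moduli of its roots, and the formula then follows from one application of the residue theorem. The conformal gluing function in the integrand is obtained by mapping a domain onto a rectangle. Neither the theory of boundary value problems nor the uniformization of the kernel curve is used.}

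\section{Introduction}
\label{sec:intro}

Let $\St\subset\{-1,0,1\}^2\setminus\{(0,0)\}$ be a set of $k$ steps, which we also name by compass directions. A basic problem of lattice path enumeration is to find the number $q(i,j;n)$ of $n$-step walks from $(0,0)$ to $(i,j)$ that use steps of $\St$ and never leave $\mathbb{Z}_+^2$. Equivalently, one looks for the series
\[
Q(x,y)=Q(x,y;z)=\sum_{i,j,n\geq0}q(i,j;n)x^iy^jz^n .
\]
Bousquet-M\'elou and Mishna \cite{BMM} reduced the problem to 79 step sets, of which five are called singular. Up to the exchange of the axes, the other 74 are the sets contained in no closed half-plane bounded by a line through the origin. In other words, $\St$ is \emph{non-singular} when
\begin{equation}
\label{H}
\text{$\St$ contains at least one of any three consecutive compass directions.}
\end{equation}

The \emph{kernel} of the walk is the polynomial
\[
K(x,y)=z\sum_{(i,j)\in\St}x^{i+1}y^{j+1}-xy
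=a(x)y^2+b(x)y+c(x)=\wt a(y)x^2+\wt b(y)x+\wt c(y).
\]
We put $R(x)=c(x)Q(x,0)$ and $\wt R(y)=\wt c(y)Q(0,y)$. Then $R(0)=\wt R(0)=z\delta Q(0,0)$, where $\delta$ is $1$ if ${\sf SW}\in\St$ and $0$ otherwise. The following standard identity \cite{BMM} is all that we need to know about the walks.

\begin{prop}
For $|x|\leq1$, $|y|\leq1$ and $|z|<1/k$,
\begin{equation}
\label{FE}
K(x,y)Q(x,y)=R(x)+\wt R(y)-R(0)-xy .
\end{equation}
\end{prop}

\begin{proof}
The series converge absolutely because there are at most $k^n$ walks of length $n$. Append a step to each walk and remove the steps that cross an axis. The step ${\sf SW}$ from the origin is removed twice, so
\[
Q=1+z\sum_{(i,j)\in\St}x^iy^j\,Q-\frac{R(x)+\wt R(y)-R(0)}{xy}.\qedhere
\]
\end{proof}

Equation \eqref{FE} was solved for 22 models in \cite{BMM}, and for Gessel's model in \cite{BK,KRG}. Raschel \cite{Ra} then found one integral formula covering all non-singular models, by adapting the method of Fayolle, Iasnogorodski and Malyshev \cite{FIM}. His proof takes from \cite[Parts 2.3 and 5.3]{FIM} a detailed description of the roots of $K$ and of two curves attached to them. It continues $R$ up to one of these curves, sets a Riemann--Carleman problem there, and converts it into a Riemann--Hilbert problem. The solution is an integral along the curve, which is finally moved to a segment as in \cite{KR,KRG}. The integrand contains a conformal map, computed by uniformizing the elliptic curve $K=0$.

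Several related solutions have appeared since. Kurkova and Raschel \cite{KRN} obtain series expressions, and Elvey Price \cite{EP} treats cones made of any number of quadrants. Both work on the uniformized curve. Bernardi, Bousquet-M\'elou and Raschel \cite{BBMR} obtain integral-free formulas for the models that have a decoupling function, and Xu \cite{Xu} gives a combinatorial reading of the boundary value problem. Both rely on the analytic results of \cite{FIM,Ra}.

Here we prove Raschel's formula from \eqref{H} and \eqref{FE} alone, using only classical theorems on functions of one complex variable.

\section{Main results}
\label{sec:results}

From now on $\St$ is non-singular and $z\in\,]0,1/k[$ is fixed, as in \cite{Ra}. We write $\PP$ for the Riemann sphere, $\RR$ for $\mathbb{R}\cup\{\infty\}$ and $\DD$ for the open unit disc. The first statement is \cite[Theorem 1]{Ra}, and its notation is explained just after it.

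\begin{thm}[Raschel]
\label{main}
For each of the 74 non-singular walks, the following holds.
\begin{enumerate}
\item\label{m1}
The functions $R$ and $\wt R$ extend holomorphically to $\GG\cup\DD$ and $\wt\GG\cup\DD$. For $x\in\GG\setminus[x_1,x_2]$ and $y\in\wt\GG\setminus[y_1,y_2]$,
\begin{align*}
R(x)-R(0)&=xY_0(x)\\
&\quad+\frac1{2\pi\imath}\int_{x_1}^{x_2}t\,[Y_0(t)-Y_1(t)]
\left[\frac{w'(t)}{w(t)-w(x)}-\frac{w'(t)}{w(t)-w(0)}\right]\dd t,\\
\wt R(y)-\wt R(0)&=yX_0(y)\\
&\quad+\frac1{2\pi\imath}\int_{y_1}^{y_2}t\,[X_0(t)-X_1(t)]
\left[\frac{\wt w'(t)}{\wt w(t)-\wt w(y)}-\frac{\wt w'(t)}{\wt w(t)-\wt w(0)}\right]\dd t.
\end{align*}
\item\label{m2}
If ${\sf SW}\notin\St$, then $Q(0,0)=\lim_{x\to0}[R(x)-R(0)]/c(x)$. If ${\sf SW}\in\St$, then for every zero $(x_0,y_0)$ of $K$ with $|x_0|,|y_0|\leq1$,
\[
zQ(0,0)=x_0y_0-[R(x_0)-R(0)]-[\wt R(y_0)-\wt R(0)].
\]
\item\label{m3}
The full series is $Q(x,y)=[R(x)+\wt R(y)-z\delta Q(0,0)-xy]/K(x,y)$.
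\end{enumerate}
\end{thm}

The notation is as follows. Every assertion in this list is proved in Section \ref{sec:proof}.
\begin{itemize}
\item[---] $x_1<x_2$ are the two roots of $d=b^2-4ac$ in $]-1,1[$.
\item[---] $Y_0(x)$ and $Y_1(x)$ are the roots of $K(x,\cdot)$, with $|Y_0|\leq|Y_1|$. On $]x_1,x_2[$ the moduli are equal and we take the limits from below, so that $Y_0-Y_1=\imath\sqrt{-d}/a$.
\item[---] $\LL=X([y_1,y_2])$ is the set of all roots of $K(\cdot,y)$ for $y\in[y_1,y_2]$. It is a Jordan curve in $\PP$, and $\GG$ is the component of $\PP\setminus\LL$ containing $x_1$.
\item[---] $w$ is any \emph{conformal gluing function} (CGF) for $\GG$. This means that $w:\overline\GG\to\PP$ is continuous, maps $\GG$ conformally onto the complement of a segment, and satisfies $w(t)=w(\overline t)$ on $\LL$. Any M\"obius image of a segment is allowed as well. A fraction in which $w(x)$ or $w(0)$ is infinite is read as $0$.
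\item[---] $\wt d$, $y_1$, $y_2$, $X_0$, $X_1$, $\wt\GG$ and $\wt w$ are defined by exchanging $x$ and $y$. The double root of $K(\cdot,y_j)$ is written $X(y_j)$.
\end{itemize}

\begin{rem}
The factor $t$ in the integrands is missing from the statement in the version of \cite{Ra} dated February 13, 2011. This is a misprint: the factor is needed to cancel the jump of $xY_0(x)$ across $[x_1,x_2]$, and it is present in the special case \cite[Theorem 6]{KRG}. On $[x_1,x_2]$ itself, $R$ is obtained by continuity.
\end{rem}

The second statement provides a CGF, and so makes Theorem \ref{main} explicit. It is the function $w$ of \cite[Theorem 6]{Ra}, with the inverse Weierstrass function written as an integral.

\begin{thm}[Raschel]
\label{cgf}
Let $\wp$ be the Weierstrass function with periods
\[
\omega_1=\imath\int_{x_1}^{x_2}\frac{\dd s}{\sqrt{-d(s)}},\qquad
\omega_3=\int_{X(y_1)}^{x_1}\frac{\dd s}{\sqrt{d(s)}} .
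\]
Then
\[
w(t)=\wp\left(\frac12\int_{x_2}^t\frac{\dd s}{\sqrt{d(s)}}\right)
\]
is a CGF for $\GG$. Exchanging $x$ and $y$ gives a CGF for $\wt\GG$.
\end{thm}

\section{Approach via the smaller root}
\label{sec:proof}

\subsection{Structure of the proof}

The proof rests on two observations.

The first concerns the kernel. Starting from $x$, take the smaller root $y$ of $K(x,\cdot)$, and ask whether $x$ is in turn the smaller root of $K(\cdot,y)$. The answer is yes on one branch cut and no on the other (Lemma \ref{key}), and a tie occurs exactly on $\LL$. This gives all the properties of $\LL$ and $\GG$ that we need, for all models at once. The resulting statements, Lemmas \ref{roots} and \ref{domain}, are known in substance \cite[Parts 2.3 and 5.3]{FIM}, and our contribution is the short route to them.

The second is that $R-xY_0$ is a better unknown than $R$. It takes equal values at conjugate points of $\LL$, so it is a function of $w$, and its only singularity is a known jump across $[x_1,x_2]$. The residue theorem therefore gives the integral over $[x_1,x_2]$ directly. Viewing a function with this symmetry as a function of $w$ is the principle of the analytic invariant method of \cite[Section 5]{BBMR}. Here $xY_0$, which exists for every model, takes the place of the rational decoupling function used there. For the continuation of $R$ we keep the maximum principle argument of \cite[Section 4]{Ra}.

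\subsection{The kernel and its roots}

We regard $K$ as having degree two in each variable, and $d$ as having degree four, so that missing roots lie at $\infty$. Condition \eqref{H} is preserved by the symmetries of the square. Reflecting $\St$ in the vertical axis turns $K$ into $x^2K(1/x,y)$. Hence any general fact about the kernel can be transported by $x\mapsto1/x$, and likewise by $y\mapsto1/y$ or $x\leftrightarrow y$. We refer to the first two operations as \emph{reflection}.

\begin{lem}
\label{roots}
The roots of $d$ are simple and lie in $\RR$. Two of them, $x_1<x_2$, lie in $]-1,1[$, and the other two lie outside $[-1,1]$. Let $I=[x_1,x_2]$, and let $J$ be the closed arc of $\RR\setminus[-1,1]$ joining the other two. Then:
\begin{enumerate}
\item\label{r1} $x_2>0$, $b(x_2)<0$ and $d'(x_2)>0$;
\item\label{r2} the roots of $K(x,\cdot)$ have equal moduli if and only if $x\in I\cup J$, in which case they are complex conjugate, and lie in $\RR$ only at the four endpoints;
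\item\label{r3} $|Y_0(x)|<1$ when $|x|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $kz<1$, we have $|b|>|a|+|c|$ on the unit circle, and Rouch\'e's theorem gives \ref{r3}.

The polynomials $a$ and $c$ have non-negative coefficients, and they are non-zero by \eqref{H}. Since $b(0)\geq0>b(1)$, the polynomial $b$ has a root $\beta\in[0,1[$. By reflection, its other root lies in $]1,\infty]$. For $\lambda\in[0,1]$, put
\[
d_\lambda=b^2-4\lambda ac .
\]
Then $d_\lambda(\pm1)>0\geq d_\lambda(\beta)$, so $d_\lambda$ has at least two roots in $]-1,1[$, counted with multiplicity. By reflection it has two more in $\RR\setminus[-1,1]$. Thus \emph{all four roots of $d_\lambda$ lie in $\RR$}.

Next, $d=d_1$ is negative just to the right of $\beta$. If $\beta>0$, this is because $d(\beta)=-4a(\beta)c(\beta)<0$. If $\beta=0$, then ${\sf W}\notin\St$ and $b^2=O(x^2)$, so it suffices that $x^2$ does not divide $ac$. If it did, $\St$ would also miss $\{{\sf NW},{\sf N}\}$, $\{{\sf NW},{\sf SW}\}$ or $\{{\sf SW},{\sf S}\}$, contrary to \eqref{H}. It follows that $x_1\leq\beta<x_2$. So these two roots are simple and \ref{r1} holds. By reflection the other two roots are simple as well. In particular $a$, $b$, $c$ have no common root, so the pair of roots of $K(x,\cdot)$ is well defined and depends continuously on $x\in\PP$.

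For \ref{r2} we may assume $|x|\leq1$, by reflection. On $I$ we have $d\leq0$, with equality only at the ends, so the roots are as described. Conversely, suppose that they have equal moduli. If both are $0$ or both are $\infty$, then $b(x)=0$ and $x=\beta\in I$. Otherwise their ratio is some $e^{\imath\theta}$, and Vi\`ete's formulas give the classical relation $d_\lambda(x)=0$ with $\lambda=\cos^2(\theta/2)$. If $\lambda=0$, then again $x=\beta$. If $\lambda>0$, then $x$ is real and $d(x)=(1-1/\lambda)b(x)^2\leq0$, so $x\in I$.
\end{proof}

On $\PP\setminus(I\cup J)$ the root $Y_0$ is strictly smaller than the other one. It is therefore simple and finite, and defines a holomorphic function there. Just to the right of $x_2$ we have $a>0>b$, whence $Y_0=(-b-\sqrt d)/(2a)$. Turning around $x_2$ gives
\begin{equation}
\label{jump}
Y_0(t\mp\imath0)=\frac{-b(t)\pm\imath\sqrt{-d(t)}}{2a(t)},\qquad x_1<t<x_2 .
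\end{equation}
We also have
\begin{equation}
\label{bound}
Y_0(t)=O(|t|^{-1/2})\quad\text{in a neighborhood of $I$.}
\end{equation}
Indeed, $Y_0$ can be unbounded only near a point of $I$ where $a=b=0$. Such a point is $\beta$, and $a(\beta)=0$ forces $\beta=0$. This root of $a$ is simple, because it is a simple root of $d$. Now \eqref{bound} follows from $|Y_0|^2\leq|c/a|$.

\subsection{The curve and the domain}

For a zero $(x,y)\in\PP^2$ of the kernel, let $x^*$ be the second root of $K(\cdot,y)$. It depends continuously on $(x,y)$. We write $\wt I=[y_1,y_2]$ and $\wt J$ for the cuts in the variable $y$.

\begin{lem}
\label{key}
Let $K(x,y)=0$. If $x\in I$, then $|x|<|x^*|$. If $x\in J$, then $|x|>|x^*|$.
\end{lem}

\begin{proof}
By reflection it is enough to treat $I$. The zeros of $K$ with $x\in I$ form two arcs with common ends, hence a connected set. So it suffices to exclude $|x|=|x^*|$ on this set and to check one point. Differentiating the identity $d=(\partial_yK)^2-4aK$ shows that
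\begin{equation}
\label{deriv}
d(x)=0\quad\text{and}\quad d'(x)=-4a(x)\,\partial_xK(x,y)\qquad\text{whenever } K=\partial_yK=0 .
\end{equation}

Suppose that $|x|=|x^*|$. Then $y\in\wt I\cup\wt J$ by Lemma \ref{roots}, and after a reflection we may assume that $y$ is finite. Both $x$ and $y$ are real and lie on cuts, so each is a double root by Lemma \ref{roots} \ref{r2}. Thus $K=\partial_xK=\partial_yK=0$. By \eqref{deriv}, $x$ is a multiple root of $d$, which is impossible.

Now take $x=x_2$, so that $y=-b(x_2)/(2a(x_2))>0$. By \eqref{deriv} and Lemma \ref{roots} \ref{r1}, the derivative $\partial_xK=\wt a(y)(x_2-x^*)$ is negative. Since $\wt a(y)>0$, we get $x^*>x_2>0$.
\end{proof}

In the next lemma, $x^*$ refers to the zero $(x,Y_0(x))$. On the cuts, the two limits of $Y_0$ are conjugate and give conjugate values of $x^*$. Hence $x\mapsto|x^*|$ is a continuous map from $\PP$ to $[0,\infty]$.

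\begin{lem}
\label{domain}
The set $\LL$ is a Jordan curve, symmetric about $\RR$, which it meets only at $X(y_1)$ and $X(y_2)$. It avoids $I\cup J$, and
\begin{equation}
\label{onL}
Y_0(x)=Y_0(\overline x)\in\wt I\qquad\text{for }x\in\LL .
\end{equation}
Moreover $\GG=\{x:|x|<|x^*|\}$. In particular $I\subset\GG\subset\mathbb{C}\setminus J$ and $0\in\overline\GG$.
\end{lem}

\begin{proof}
Apply Lemma \ref{key} with the variables exchanged. It says that a root of $K(x,\cdot)$ lying in $\wt I$ is strictly the smaller one, and that a root lying in $\wt J$ is strictly the larger one. Consequently $\LL$ avoids $I\cup J$, we have $\LL=Y_0^{-1}(\wt I)$ together with \eqref{onL}, and $Y_0$ takes no value in $\wt J$.

As $y$ runs through $\wt I$, the roots of $K(\cdot,y)$ trace two conjugate arcs. These arcs are simple, because $Y_0$ recovers $y$. Apart from their common ends $X(y_1)$ and $X(y_2)$, they lie in opposite open half-planes. So $\LL$ is a Jordan curve.

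By Lemma \ref{roots}, the equality $|x|=|x^*|$ means that $Y_0(x)\in\wt I\cup\wt J$, that is, $x\in\LL$. The open sets $\{|x|<|x^*|\}$ and $\{|x|>|x^*|\}$ thus partition $\PP\setminus\LL$. By Lemma \ref{key} the first contains $I$ and the second contains $J$, so they are the two components. Finally, $\infty$ cannot lie in the first, nor $0$ in the second.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textit{Step 1: the function $H$.}
For $x\in\PP\setminus(I\cup J)$, set
\begin{equation}
\label{defH}
H(x)=\begin{cases}
R(x)-R(0)-xY_0(x)&\text{if }|x|<1,\\
-\wt R(Y_0(x))&\text{if }|Y_0(x)|<1.
\end{cases}
\end{equation}
By \eqref{FE} the two expressions agree where both apply, so $H$ is holomorphic on the union of these two open sets. This union contains $\overline\GG\setminus I$. Indeed, the compact set $\overline\GG\setminus\DD$ avoids $I\cup J$, and its boundary lies in $\LL\cup\{|x|=1\}$. There $|Y_0|<1$, by \eqref{onL} and Lemma \ref{roots} \ref{r3}, and the maximum principle gives $|Y_0|<1$ on the whole set.

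Therefore $R(0)+xY_0+H$ continues $R$ to $\GG\cup\DD$. Moreover $H(x)=H(\overline x)$ on $\LL$, by \eqref{onL}.

\medskip

\textit{Step 2: the residue theorem.}
Two distinct points of $\overline\GG$ have the same image under $w$ only if they are conjugate points of $\LL$.\footnote{For the function of Theorem \ref{cgf} this is clear from its construction. In general it follows from Carath\'eodory's theorem \cite[Theorem 2.6]{Po}: a conformal map between Jordan domains extends to a homeomorphism of their closures. Thus $w$ is a homeomorphism $\overline\GG\to\overline\DD$ followed by $u\mapsto u+1/u$ and a M\"obius map. Each point of the slit has two preimages, except for the two ends, which have one each. These must be the two points of $\LL\cap\RR$, and the other fibers are the pairs $\{t,\overline t\}$.}
Since $\overline\GG$ is compact, it follows that $H=\Phi\circ w$ for a continuous function $\Phi$ on $\PP\setminus w(I)$. This function is holomorphic off the slit $w(\LL)$, hence also on the slit by Morera's theorem.

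Take two distinct points $x,\xi\in\GG\setminus I$, and a M\"obius map $m$ sending $w(x)$ to $0$ and $w(\xi)$ to $\infty$. The function
\[
\eta_\xi(t)=\frac{(m\circ w)'(t)}{(m\circ w)(t)}=\frac{w'(t)}{w(t)-w(x)}-\frac{w'(t)}{w(t)-w(\xi)}
\]
is holomorphic on $\GG\setminus\{x,\xi\}$. Let $C$ be a counterclockwise ellipse around $I$, so thin that it lies with its interior in $(\GG\cap\DD)\setminus\{x,\xi\}$. On the side of $w(C)$ away from $w(I)$, the form $\Phi\,\dd m/m$ is holomorphic except at $w(x)$ and $w(\xi)$, where its residues are $H(x)$ and $-H(\xi)$. That side lies to the right of $w(C)$, so
\[
H(x)-H(\xi)=-\frac1{2\pi\imath}\oint_C H(t)\,\eta_\xi(t)\,\dd t
=\frac1{2\pi\imath}\oint_C tY_0(t)\,\eta_\xi(t)\,\dd t .
\]
The second equality holds because $[R-R(0)]\eta_\xi$ is holomorphic inside $C$. By \eqref{bound} the last integrand is bounded near $I$, so we may shrink $C$ onto the two sides of $I$. With \eqref{jump}, this gives
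\begin{equation}
\label{twopoint}
H(x)-H(\xi)=\frac1{2\pi\imath}\int_{x_1}^{x_2}t\,[Y_0(t)-Y_1(t)]\,\eta_\xi(t)\,\dd t .
\end{equation}

\textit{Step 3: the limit $\xi\to0$.}
Since $0\in\overline\GG$, we can let $\xi$ tend to $0$ within $\GG\setminus I$. Then $H(\xi)\to0$, by \eqref{defH} and \eqref{bound}. If $0\notin I$, then $w(0)\notin w(I)$, and $\eta_\xi\to\eta_0$ uniformly on $I$. If $0\in I$, take $\xi$ purely imaginary. As $w$ is conformal near $I$, we have $|\eta_\xi(t)|\leq M/|t-\xi|\leq M/|t|$ on $I$, with $M$ independent of $\xi$. The integrand in \eqref{twopoint} is then $O(|t|^{-1/2})$ uniformly in $\xi$, and dominated convergence applies. In both cases \eqref{twopoint} becomes the first formula of \ref{m1}. The second follows by exchanging $x$ and $y$.

If ${\sf SW}\notin\St$, then $R(0)=0$ and $R(x)/c(x)=Q(x,0)$, which gives \ref{m2}. If ${\sf SW}\in\St$, then $R(0)=\wt R(0)=zQ(0,0)$, and \ref{m2} is \eqref{FE} evaluated at $(x_0,y_0)$. Item \ref{m3} is \eqref{FE} divided by $K$.\qed

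\begin{rem}
\label{inverse}
By Lemma \ref{domain}, the points $x_0\in\GG\setminus I$ correspond to the zeros $(x_0,y_0)$ of $K$ at which each coordinate is strictly the smaller root. This condition is symmetric, so $Y_0$ maps $\GG\setminus I$ bijectively onto $\wt\GG\setminus\wt I$, with inverse $X_0$. By Step 1, one coordinate of such a zero lies in $\DD$. Hence \eqref{defH}, or its counterpart in $y$, shows that the case ${\sf SW}\in\St$ of \ref{m2} holds at these zeros too. There, both brackets are given by the integrals in \ref{m1}.
\end{rem}

\section{Conformal gluing functions}
\label{sec:cgf}

We use two classical facts on conformal mapping, see for instance \cite{Ne}.
\begin{itemize}
\item[---] Let $f$ be holomorphic in a Jordan domain, continuous and finite on its closure, and injective on its boundary. Then $f$ maps the domain conformally onto the interior of the image curve.
\item[---] If $\omega_3$ and $\omega_1/\imath$ are positive, then $\wp$ maps the rectangle with vertices $0$, $\omega_3/2$, $(\omega_1+\omega_3)/2$, $\omega_1/2$ conformally onto the lower half-plane, and its boundary bijectively onto $\RR$.
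\end{itemize}

\begin{proof}[Proof of Theorem \ref{cgf}]
The points $X(y_1)$ and $X(y_2)$ cut $\RR$ into two open arcs. By Lemma \ref{domain}, one contains $J$, and the other is the real interval $\GG\cap\RR$, which contains $I$ and has $0$ in its closure. Since $X(y_2)=-\wt b(y_2)/(2\wt a(y_2))>0$, we obtain
\[
-\infty\leq X(y_1)<x_1<x_2<X(y_2).
\]
The upper half $\GG^+$ of $\GG$ is thus a Jordan domain with four sides: the three intervals between these points, and the upper arc of $\LL$.

In the upper half-plane, take the branch of $\sqrt d$ that is positive just to the right of $x_2$, and put
\[
\omega(t)=\frac12\int_{x_2}^t\frac{\dd s}{\sqrt{d(s)}} .
\]
Since the roots of $d$ in $\PP$ are simple, $\omega$ is finite and continuous on the closed half-plane, $\infty$ included. Inside the three intervals, $d$ is successively positive, negative and positive. So $\omega$ moves strictly monotonically along a horizontal, then a vertical, then a horizontal line.

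Parametrize the fourth side by $y\in\,]y_1,y_2[$. Along it we have $\partial_xK\,\dd x+\partial_yK\,\dd y=0$, with $(\partial_yK)^2=d(x)$ and $(\partial_xK)^2=\wt d(y)$. This gives Euler's classical relation $\dd x^2/d(x)=\dd y^2/\wt d(y)$, that is,
\[
\left(\frac{\dd\omega}{\dd y}\right)^2=\frac1{4\wt d(y)}<0 .
\]
On this side, therefore, $\omega$ moves strictly monotonically along a vertical line.

It follows that $\omega$ maps $\partial\GG^+$ bijectively onto the boundary of a rectangle. Its vertices are $\omega(x_2)=0$, $\omega(x_1)=\omega_1/2$, $\omega(X(y_1))=(\omega_1+\omega_3)/2$ and hence $\omega(X(y_2))=\omega_3/2$. By the two facts above, $w=\wp\circ\omega$ is a homeomorphism from $\overline{\GG^+}$ onto the closed lower half-plane, conformal inside. It sends the upper arc of $\LL$ onto the real segment $\Sigma$ with ends $\wp((\omega_1+\omega_3)/2)$ and $\wp(\omega_3/2)$. Schwarz reflection across $\GG\cap\mathbb{R}$ extends $w$ to a conformal map of $\GG$ onto $\PP\setminus\Sigma$. On $\LL$ we have $w(\overline t)=\overline{w(t)}=w(t)$.
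\end{proof}

\begin{rem}
The choice $\wt w=w\circ X_0$ made in \cite{Ra} is also covered by Theorem \ref{main}. Indeed, $X_0$ sends the two sides of $\wt I$ to conjugate points of $\LL$, so $w\circ X_0$ extends across $\wt I$. By Remark \ref{inverse} it maps $\wt\GG$ conformally onto the complement of the half-line $w(I)$. It glues the boundary by the counterpart of \eqref{onL} in $y$.
\end{rem}

\section{Conclusions and perspectives}

We end with two comments on the scope of the argument.
\begin{itemize}
\item[---] The step set entered only through \eqref{H}, the signs of the coefficients of $K$, and the inequality $kz<1$. The same proofs thus apply when the steps carry positive weights. One reads $k$ as the total weight and $\delta$ as the weight of ${\sf SW}$, and the left-hand side of the display in Theorem \ref{main} \ref{m2} becomes $z\delta Q(0,0)$.
\item[---] The paper \cite{Ra} also relates the nature of $w$ to the group of the walk, and gives series for the five singular models. These are separate results, which we have not revisited. For the singular models the cut $I$ collapses to a point, so the present argument does not apply to them.
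\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BBMR}
O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel,
Counting quadrant walks via Tutte's invariant method,
\emph{Comb. Theory} \textbf{1} (2021), no.~3; arXiv:1708.08215.

\bibitem{BK}
A.~Bostan and M.~Kauers,
The complete generating function for Gessel walks is algebraic,
\emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 3063--3078.

\bibitem{BMM}
M.~Bousquet-M\'elou and M.~Mishna,
Walks with small steps in the quarter plane,
\emph{Contemp. Math.} \textbf{520} (2010), 1--39.

\bibitem{EP}
A.~Elvey Price,
Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant cones,
arXiv:2204.06847.

\bibitem{FIM}
G.~Fayolle, R.~Iasnogorodski and V.~Malyshev,
\emph{Random Walks in the Quarter-Plane},
Springer, Berlin, 1999.

\bibitem{KR}
I.~Kurkova and K.~Raschel,
Random walks in $(\mathbb{Z}_+)^2$ with non-zero drift absorbed at the axes,
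\emph{Bull. Soc. Math. France} \textbf{139} (2011), 341--387; arXiv:0903.5486.

\bibitem{KRG}
I.~Kurkova and K.~Raschel,
Explicit expression for the generating function counting Gessel's walks,
\emph{Adv. in Appl. Math.} \textbf{47} (2011), 414--433; arXiv:0912.0457.

\bibitem{KRN}
I.~Kurkova and K.~Raschel,
New steps in walks with small steps in the quarter plane,
arXiv:1307.0599.

\bibitem{Ne}
Z.~Nehari,
\emph{Conformal Mapping},
McGraw-Hill, New York, 1952.

\bibitem{Po}
Ch.~Pommerenke,
\emph{Boundary Behaviour of Conformal Maps},
Springer, Berlin, 1992.

\bibitem{Ra}
K.~Raschel,
Counting walks in a quadrant: a unified approach via boundary value problems,
\emph{J. Eur. Math. Soc.} \textbf{14} (2012), 749--777; arXiv:1003.1362.

\bibitem{Xu}
R.~Xu,
Combinatorial insight of Riemann boundary value problem in lattice walk problems,
arXiv:2308.11960.

\end{thebibliography}

\end{document}
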